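\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\prob}{\stackrel{p}{\longrightarrow}}

\begin{document}
\title{\bf Second-Order Accurate Weird and Wild Resampling\\ for Competing Risks Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper sharpens the consistency theorem of Dobler, Beyersmann and Pauly for the data-dependent multiplier bootstrap of the Aalen-Johansen estimator. We first replace its moment assumptions by necessary and sufficient conditions. Our main result then gives the leading term of the coverage error of time-simultaneous confidence bands in smooth models with right-censoring and left-truncation. With normal, exponential, Poisson or weird multipliers, the bands undercover at the exact order $n^{-1/2}$. Adding a universal multiple of the estimator's jump height to the resampled statistic reduces the error to $o(n^{-1/2})$. This multiple is $0.4159\ldots$ for normal multipliers and $1/2$ for the other three schemes.
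\end{abstract}

\section{Introduction}

A confidence band for a cumulative incidence function (CIF) requires a quantile of the supremum of the Aalen-Johansen process. The limit law of this supremum depends on the unknown hazards, so the quantile is found by resampling. Every consistent scheme yields the same limit. Consistency therefore does not explain why the bands tend to undercover in simulations, or how much they should be widened.

For the Kaplan-Meier estimator, resampling goes back to Efron (1981) and Akritas (1986). For competing risks, Lin (1997) attached standard normal multipliers to the observed events, and Beyersmann et al.\ (2013) admitted other i.i.d.\ multipliers. The weird bootstrap of Andersen et al.\ (1993, Section IV.1.4) uses binomial weights that depend on the number at risk. Dobler et al.\ (2015) united these schemes in the \emph{data-dependent multiplier bootstrap} (DDMB). Their Theorem~1 proves conditional weak convergence under assumptions on the first, second and fourth moments and a Lindeberg condition. The wild bootstrap has since been justified for multivariate Nelson-Aalen estimators with two moments (Bluhmki et al., 2019) and for a wide class of counting process statistics (Dietrich et al., 2023). All of these are first-order results.

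Second-order results for censored data exist at a fixed time point (Chen and Lo, 1996; Strawderman and Wells, 1997). Koike (2024) expands bootstrap coverage probabilities for the largest coordinate of a sum of independent vectors. The work closest to ours is that of Lin et al.\ (2026) on cumulative hazards. They observe that the usual bootstrap supremum misses the gap between a step estimator and its continuous target, and they propose a correction of the size of one jump, called box calibration. They prove its first-order validity and note that a higher-order theory for simultaneous bands is not available.

The aim of this paper is to supply such a theory for CIFs, including the classical survival setting. We expand the coverage probability up to $o(n^{-1/2})$ and determine exactly which jump corrections remove the leading error. Three ideas are borrowed. Boundary corrections of order $n^{-1/2}$ are known for random walks and discretized diffusions (Siegmund, 1979; Broadie et al., 1997; Gobet and Menozzi, 2010; Keener, 2013). Spitzer's identity is a standard way to evaluate them (Asmussen et al., 1995). The cancellation of skewness in two-sided procedures is familiar from smooth statistics (Hall, 1992). Here these ideas must be adapted to random risk sets, estimated weights, lattice multipliers and a critical value that is correlated with the statistic.

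Section~\ref{sec:model} fixes the model. Section~\ref{sec:ddmb} states both theorems, Section~\ref{sec:inf} derives bands and tests, and Section~\ref{sec:dis} discusses their scope. The proofs are in the Appendix.

\section{Notation, Model and Estimators}\label{sec:model}

We observe $n$ individuals subject to two competing risks with hazard rates $\alpha_1,\alpha_2$. Let $Y(t)$ be the number at risk just before $t$. The process $N_j$ counts the observed events of type $j$, which occur at times $T_{j,1}<T_{j,2}<\dots$; put $T_{j,0}=0$. We assume the multiplicative intensity model: there are no simultaneous events, and $M_j=N_j-\int_0^\cdot Y\alpha_j\,\dd u$ is a martingale. Put
\[
S(t)=\exp\Big\{-\int_0^t(\alpha_1+\alpha_2)\,\dd u\Big\},\qquad F_j(t)=\int_0^tS\alpha_j\,\dd u,\qquad \wh F_j(t)=\int_0^t\frac{\wh S(u-)}{Y(u)}\,\dd N_j(u),
\]
where $\wh S=1-\wh F_1-\wh F_2$ is the Kaplan-Meier estimator. Fix $I=[t_1,t_2]$ with $0<t_1<t_2$ and $S(t_2)>0$. Suppose that, for a deterministic function $y$,
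\begin{equation}\label{eq:y}
\sup_{t\le t_2}|Y(t)/n-y(t)|\prob0,\qquad \inf_{t\le t_2}y(t)>0.
\end{equation}
Let $f_1(u,t)=1-F_2(u)-F_1(t)$ and $f_2(u,t)=F_1(u)-F_1(t)$, with plug-in estimators $\wh f_j$. As long as $Y>0$, Duhamel's equation (Andersen et al., 1993, Section IV.4) gives
\begin{equation}\label{eq:duh}
W_n(t):=\sqrt n\{\wh F_1(t)-F_1(t)\}=\sqrt n\sum_{j=1}^2\int_0^tf_j(u,t)\frac{\wh S(u-)}{S(u)}\frac{\dd M_j(u)}{Y(u)}.
\end{equation}
This process converges weakly to $U(t)=\sum_j\int_0^tf_j(u,t)y(u)^{-1}\dd\beta_j(u)$. Here $\beta_1,\beta_2$ are independent continuous Gaussian martingales with variance functions $\Lambda_j=\int_0^\cdot y\alpha_j\,\dd u$. The variance $\zeta(t)$ of $U(t)$ is estimated by $\wh\zeta(t)=n\sum_j\int_0^t\wh f_j(u,t)^2Y(u)^{-2}\dd N_j(u)$.

The second-order theory uses the following assumption, which implies \eqref{eq:y}.
\begin{itemize}
\item[(R)] The individuals enter at i.i.d.\ times with distribution function $F_0$, where $F_0(0)>0$, and stay at risk until they fail or are censored. Given the entry times, $N_1$, $N_2$ and the censoring count $N_3$ form a multivariate counting process with intensities $Y\alpha_j$. On $[0,t_3]$, for some $t_3>t_2$, the functions $F_0,\alpha_1,\alpha_2,\alpha_3$ are $C^3$, $\alpha_1$ is positive, and $\alpha_2$ is either positive or identically zero.
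\end{itemize}

\section{The Data-Dependent Multiplier Bootstrap to First and Second Order}\label{sec:ddmb}

A star on $P$, $\E$ or var denotes conditioning on the data. Attach conditionally independent multipliers $D_{j,l}$ to the observed events. The DDMB process is
\[
\wh W_n^D(t)=\sqrt n\sum_{j=1}^2\sum_{l\le N_j(t)}D_{j,l}\frac{\wh f_j(T_{j,l},t)}{Y(T_{j,l})}.
\]
Write $\wh W_{n,1}^D=\wh W_n^D$ and $U_1=U$. Let $\wh W_{n,2}^D$ and $U_2$ be their analogues for $F_2$, built from the same multipliers and the same $\beta_j$. Put $\widetilde D_{j,l}=\sqrt n\,D_{j,l}\one(|D_{j,l}|\le\sqrt n)/Y(T_{j,l})$.

\begin{thm}\label{thm:first}
Assume \eqref{eq:y}. Given the data, $(\wh W_{n,1}^D,\wh W_{n,2}^D)$ converges weakly to $(U_1,U_2)$ on $\mathcal D[0,t_2]^2$, in probability, if and only if, for $j=1,2$, all $\eps>0$ and all $t\le t_2$,
\begin{equation}\label{eq:iff}
\begin{gathered}
\sum_{l\le N_j(t_2)}P^*(|D_{j,l}|>\eps\sqrt n)\prob0,\qquad
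\sup_{s\le t_2}\Big|\sum_{l\le N_j(s)}\E^*\widetilde D_{j,l}\Big|\prob0,\\
\sum_{l\le N_j(t)}\operatorname{var}^*\widetilde D_{j,l}\prob\int_0^t\frac{\alpha_j}{y}\,\dd u.
\end{gathered}
\end{equation}
\end{thm}

\begin{rem}
Suppose that the conditional means are uniformly $o_p(n^{-1/2})$, the conditional variances are uniformly $1+o_p(1)$, and the whole array satisfies the conditional Lindeberg condition. Then the truncation is negligible, and \eqref{eq:iff} follows from $n\int Y^{-2}\dd N_j\prob\int\alpha_j/y\,\dd u$. Thus Theorem~\ref{thm:first} contains Theorem~1 of Dobler et al.\ (2015) and shows that its fourth moment bound is superfluous. The proof is a short reduction to classical limit theory.
\end{rem}

We turn to the main result. Let $\phi$ be $C^3$ on $(0,1)$ with $\phi'>0$, and let $g$ be positive and $C^3$ on $(0,t_3)\times(0,1)\times(0,\infty)$. Define
\[
\wh g(t)=g(t,\wh F_1(t),\wh\zeta(t)),\qquad \wh w=\wh g\,\phi'(\wh F_1),\qquad \wh\sigma(t)=\wh w(t)\frac{n\wh S(t-)}{Y(t)},
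\]
and denote the limits of $\wh w$ and $\wh\sigma$ by $w$ and $\sigma=wS/y$. The transformed process, its DDMB version and their limit are
\[
X_n=\sqrt n\,\wh g\{\phi(\wh F_1)-\phi(F_1)\},\qquad X_n^*=\wh w\,\wh W_n^D,\qquad X=wU.
\]
At an event of type 1, $X_n$ jumps by approximately $\wh\sigma/\sqrt n$. For real constants $\gamma_+,\gamma_-$, put
\begin{equation}\label{eq:stat}
\cT_n=\sup_I|X_n|,\qquad \cT_n^*=\sup_I\max\Big\{X_n^*+\gamma_+\frac{\wh\sigma}{\sqrt n},\ -X_n^*+\gamma_-\frac{\wh\sigma}{\sqrt n}\Big\}.
\end{equation}
The usual DDMB has $\gamma_+=\gamma_-=0$. The statistics may be given any value on the negligible event where they are undefined. For $\alpha\in(0,1)$, let $q_n^*$ be the conditional $(1-\alpha)$-quantile of $\cT_n^*$, and let $q$ be the $(1-\alpha)$-quantile of $\sup_I|X|$. The \emph{weird} multipliers have the laws $\mathrm{Bin}(Y(T_{j,l}),1/Y(T_{j,l}))-1$.

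\begin{thm}\label{thm:main}
Assume \textnormal{(R)}. Let the multipliers be i.i.d.\ $N(0,1)$, i.i.d.\ $\mathrm{Exp}(1)-1$, i.i.d.\ $\mathrm{Poi}(1)-1$, or weird. In the last two cases, assume also that neither $y$ nor $y/S$ is constant on $[0,t_1]$. Then
\begin{equation}\label{eq:main}
P(\cT_n\le q_n^*)=1-\alpha+\frac{C_0}{\sqrt n}\Big(\frac{\gamma_++\gamma_-}{2}-\gamma_0\Big)+o(n^{-1/2}),
\end{equation}
where
\[
C_0=\frac{\dd}{\dd\eps}P\big(|X|\le q+\eps\sigma\text{ on }I\big)\Big|_{\eps=0}\in(0,\infty).
\]
With $\zeta_R$ denoting Riemann's zeta function,
\[
\gamma_0=\begin{cases}-\zeta_R(1/2)/\sqrt{2\pi}-1/6=0.4159\ldots&\text{for normal multipliers,}\\[2pt] 1/2&\text{for exponential, Poisson and weird multipliers.}\end{cases}
\]
\end{thm}

\begin{rem}
(a) The constant $\gamma_0$ does not depend on the hazards, censoring, truncation, interval, weight, transformation or level. Using it requires no estimate of $C_0$.

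(b) The additional assumption for Poisson and weird multipliers excludes lattice effects. It holds, for example, if all individuals enter at time $0$ and censoring can occur before $t_1$.
\end{rem}

\section{Deduced Inference Procedures}\label{sec:inf}

The event $\{\cT_n\le q_n^*\}$ says that $F_1$ lies in the band
\begin{equation}\label{eq:band}
\big\{F:\ \sqrt n\,\wh g\,|\phi(\wh F_1)-\phi(F)|\le q_n^*\text{ on }I\big\}.
\end{equation}
For example, take $\phi(x)=\log(-\log(1-x))$ and $\wh s^{\,2}=\wh\zeta/(1-\wh F_1)^2$. The weights $-\log(1-\wh F_1)/\wh s$ and $-\log(1-\wh F_1)/(1+\wh s^{\,2})$ then give the equal precision and Hall-Wellner bands of Lin (1997). The following statements are special cases of \eqref{eq:main}.

\begin{cor}
Under the assumptions of Theorem~\ref{thm:main}, the band \eqref{eq:band} has these properties.
\begin{itemize}
\item[(a)] Without correction, its coverage is $1-\alpha-(C_0\gamma_0+o(1))n^{-1/2}$. It is therefore liberal for all large $n$.
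\item[(b)] Its coverage is $1-\alpha+o(n^{-1/2})$ if and only if $\gamma_++\gamma_-=2\gamma_0$.
\item[(c)] The choice $(\gamma_+,\gamma_-)=(1,0)$ gives coverage $1-\alpha+o(n^{-1/2})$ for exponential, Poisson and weird multipliers. For normal multipliers it overcovers by $(0.0840\ldots+o(1))C_0n^{-1/2}$.
\end{itemize}
\end{cor}

The choice in (c) is the analogue for CIFs of the box calibration of Lin et al.\ (2026). Under the condition in (b), rejecting the hypothesis that $F_1=F$ on $I$ when $F$ leaves the band gives a Kolmogorov-Smirnov-type test with type I error $\alpha+o(n^{-1/2})$.

\section{Discussion and Outlook}\label{sec:dis}

Theorem~\ref{thm:main} identifies a systematic source of undercoverage and removes it at almost no computational cost. Poisson and weird multipliers reproduce the skewness of counting process increments, but this does not improve the $n^{-1/2}$ term of a two-sided band. That term comes from the behaviour of the process near its extremum.

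The second-order result needs more smoothness than Theorem~\ref{thm:first} and covers the four schemes listed. It concerns the exact bootstrap quantile, with $\wh g$ held fixed across replicates. Re-estimating the variance in each replicate, as Dobler et al.\ (2015) do, is not covered. We report no simulations, and the remainder may matter in small samples. Two-sample statistics, general multi-state models and the exact order of the remainder are left open.

\section{Appendix}

The data and the bootstrap will both be represented by weighted random walks. We couple these with Brownian motion on a slowly growing number of blocks. Lemma~\ref{lem:block} treats one block, Lemma~\ref{lem:gauss} describes the Gaussian maximum, and Lemma~\ref{lem:exp} combines them into an expansion. Lemmas~\ref{lem:stoch} and~\ref{lem:lattice} reduce our statistics to this situation. The assumptions of Theorem~\ref{thm:main} are in force for all five lemmas.

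We write $A\prec b$ or $A=O_\prec(b)$ if $P(|A|>n^\eps b)=O(n^{-p})$ for all $\eps,p>0$. Suprema over times and indices are taken inside the probability. Events of such small probability are ignored. Whenever we integrate such a bound, the variable has a second moment of polynomial order. The positive constants $c,C$ may change from line to line, and $\|\cdot\|_p$ is the $L^p$ norm.

A change of the time scale does not affect the statistics, so we assume $\Lambda_1(t)=t$. If $\alpha_2\equiv0$, all terms of type 2 are omitted. The kernels $k_j(u,t)=w(t)f_j(u,t)/y(u)$ are $C^2$, with $k_1(t,t)=\sigma(t)$ and $k_2(t,t)=0$. For paths $x=(x_1,x_2)$ starting at zero and $t$ near $I$, put
\[
\cX x(t)=\sum_j\int_0^tk_j(u,t)\,\dd x_j(u)=\sigma(t)x_1(t)-\sum_j\int_0^t\partial_uk_j(u,t)x_j(u)\,\dd u.
\]
Then $X=\cX\beta$.

A \emph{step law} is one of $N(0,1)$, $\mathrm{Poi}(1)-1$ and $\pm(\mathrm{Exp}(1)-1)$. Let $\kappa$ be its third moment, let $(\Sigma_k)_{k\ge0}$ be its random walk, and put
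\[
\rho=\sum_{\ell\ge1}\ell^{-1}\big\{\sqrt{\ell/(2\pi)}-\E\Sigma_\ell^+\big\}.
\]
For normal steps $\rho=0$. For the other step laws $\E\Sigma_\ell^+=\ell^{\ell+1}e^{-\ell}/\ell!$, so $\rho$ equals
\begin{equation}\label{eq:knuth}
\rho_E=\sum_{\ell\ge1}\Big(\frac1{\sqrt{2\pi\ell}}-\frac{\ell^\ell e^{-\ell}}{\ell!}\Big)=\frac23+\frac{\zeta_R(1/2)}{\sqrt{2\pi}}=0.0840\ldots;
\end{equation}
see Knuth (2000) for this series.

We use the two KMT theorems (Koml\'os et al., 1975, 1976). The centred counting function of $N$ uniform points can be coupled with $\sqrt N$ times a Brownian bridge. A standardized walk of $N$ steps with an exponential moment can be coupled with Brownian motion. In both cases, the uniform distance exceeds $C\log N+x$ with probability at most $Ce^{-cx}$.

\begin{lemma}\label{lem:block}
For each step law and each $m$, one can construct a walk $(\Sigma_k)_{k\le m}$, a Brownian motion $B$ and a variable $\eta$ with the following properties. The variable $\eta$ is independent of the walk. It is uniform on $(-1/2,1/2)$ for Poisson steps and zero otherwise.

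\textnormal{(a)} With $G_m=B(m)/\sqrt m$, for all $p\ge1$ and $\eps>0$,
\[
\big\|\Sigma_m+\eta-B(m)-\tfrac\kappa6(G_m^2-1)\big\|_p=O(m^{-1/2}),\qquad \big\|\max_{k\le m}|\Sigma_k-B(k)|\big\|_p=O(m^\eps).
\]

\textnormal{(b)} Put $e^\pm=\max_k(\pm\Sigma_k)-\max_k(\pm B(k))$ and $\Upsilon^\pm=m^{-1/2}(\max_k(\pm B(k)),\pm B(m))$, with maxima over $k=0,\dots,m$. Uniformly over $1$-Lipschitz functions $\psi$ bounded by $1$,
\[
\E[e^+\psi(\Upsilon^+)]+\E[e^-\psi(\Upsilon^-)]=-2\rho\,\E\psi(\Upsilon^+)+O(m^{-1/13}).
\]
\end{lemma}

\begin{proof}
(a) The normal case is trivial. Otherwise, let $G_m$ be the normal quantile transform of $\Sigma_m+\eta$. Write $\Phi$ and $\varphi$ for the normal distribution function and density. By Stirling's formula, the density of $\Sigma_m/\sqrt m$ for $|x|\le2m^{1/100}$ is
\[
\varphi(x)\{1+\kappa(x^3-3x)/(6\sqrt m)+O((1+x^6)/m)\}.
\]
For Poisson steps, this holds for $\sqrt m$ times the point probabilities. Integrate over the nearer tail, using the midpoint rule in the Poisson case and Chernoff's bound outside the stated range. For $|x|\le m^{1/100}$ we obtain
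\[
P(\Sigma_m+\eta\le x\sqrt m)=\Phi(x)-\varphi(x)\{\kappa(x^2-1)/(6\sqrt m)+O((1+x^6)/m)\}.
\]
Inversion gives the first bound, since the remaining values of $x$ have probability $O(m^{-p})$ for every $p$.

Next we construct a Brownian bridge $B^0$, independent of $(\Sigma_m,\eta)$, such that
\[
\big\|\max_k|\Sigma_k-(k/m)\Sigma_m-\sqrt m\,B^0(k/m)|\big\|_p=O(m^\eps).
\]
For Poisson steps, condition on $N=\Sigma_m+m$, apply KMT to the $N$ uniform points, and use $\|\sqrt N-\sqrt m\|_p=O(1)$. For $\mathrm{Exp}(1)-1$ steps, the ratios $(\Sigma_k+k)/(\Sigma_m+m)$ are independent of $\Sigma_m$. KMT for walks couples them with $k/m+m^{-1/2}B^0(k/m)$ up to $O(m^{\eps-1})$ in $L^p$. We then draw $\Sigma_m$ independently of this pair. The remaining step law follows by reflection. Now $B(mu)=\sqrt m\{B^0(u)+uG_m\}$ satisfies the second bound.

(b) Assume first that $\psi$ has $C^2$ norm at most $1$. Put $\Psi(a,b)=\int_0^a\psi(x,b)\,\dd x$ and
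\[
\Delta=\sqrt m\,\E\big[\Psi\big(m^{-1/2}(\max_k\Sigma_k,\Sigma_m)\big)-\Psi(\Upsilon^+)\big].
\]
The first two derivatives of $\Psi$ grow at most linearly. We evaluate $\Delta$ in two ways. Taylor's formula and (a) give
\begin{equation}\label{eq:d1}
\Delta=\E[e^+\psi(\Upsilon^+)]+\kappa a_1+O(m^{-1/3}),
\end{equation}
where $a_1$ depends only on $\Psi$ and $m$. Here the term $\E[\eta\,\partial_2\Psi(\Upsilon^+)]$ is negligible, because it vanishes when $\Upsilon^+$ is replaced by its counterpart for the walk.

For the second evaluation, let $\ell_1,\ell_2,\dots$ be the cycle lengths of a uniform permutation of $m$ objects. By Spitzer (1956), $(\max_k\Sigma_k,\Sigma_m)$ has the law of $\sum_i\Sigma^{(i)}(\one(\Sigma^{(i)}>0),1)$, where the $\Sigma^{(i)}$ are conditionally independent copies of $\Sigma_{\ell_i}$. The number of cycles is $O(\log m)$ in every $L^p$. Couple each $\Sigma^{(i)}$ with $(\eta_i,G^{(i)})$ as in (a). The $\eta_i$ are centred and independent of the $\Sigma^{(i)}$. Hence $\Delta$ changes by $O(m^{-1/3})$ if the $i$th summand is replaced by
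\[
(\Sigma^{(i)}+\eta_i)\big(\one(\Sigma^{(i)}>0),1\big)=\Big\{\sqrt{\ell_i}\,G^{(i)}+\frac\kappa6\big((G^{(i)})^2-1\big)\Big\}\big(\one(G^{(i)}>0),1\big)+R_i.
\]
This equation defines $R_i$. Given $\ell_i=\ell$, the indicators differ only if $\sqrt\ell\,|G^{(i)}|\le|\Sigma^{(i)}-\sqrt\ell\,G^{(i)}|$, which has probability $O(\ell^{-0.45})$. Therefore, given $\ell_i=\ell$,
\[
\|R_i\|_2=O(\ell^{-1/5}),\qquad \E R_i=\big(\E\Sigma_\ell^+-\sqrt{\ell/(2\pi)},\ 0\big).
\]

Expand $\Psi$ around $\sum_i\sqrt{\ell_i/m}\,G^{(i)}(\one(G^{(i)}>0),1)$, which has the law of $\Upsilon^+$. In the term containing $R_i$, delete the $i$th summand from the argument of $\nabla\Psi$. The expectation then factorizes. The expected number of cycles of length $\ell$ is $1/\ell$, and removing such a cycle leaves a uniform permutation of $m-\ell$ objects. The remaining argument therefore has the law of $\Upsilon^+$ with the last $\ell$ Gaussian steps omitted. Deleting the summand and restoring these steps cost at most $O(m^\eps)\sum_{\ell\le m}\ell^{-6/5}\sqrt{\ell/m}$. The tail of the series for $\rho$ is $O(m^{-1/5})$. Thus
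\begin{equation}\label{eq:d2}
\Delta=-\rho\,\E\psi(\Upsilon^+)+\kappa a_2+O(m^{-1/6}),
\end{equation}
where $a_2$ depends only on $\Psi$ and $m$.

The triple $(-\Sigma,-B,-\eta)$ satisfies (a) with $-\kappa$ and has the same $\rho$. Equating \eqref{eq:d1} and \eqref{eq:d2} for both triples and adding proves (b) for smooth $\psi$, with error $O(m^{-1/6})$. For Lipschitz $\psi$, mollify at scale $m^{-1/12}$ and use $\|e^\pm\|_1=O(m^\eps)$.
\end{proof}

We now isolate one Gaussian variable that will be integrated out. Fix $t_0\in(0,t_1)$. For Poisson or weird multipliers, choose it so that neither $y$ nor $y/S$ is constant on $[0,t_0]$. Put $G=\beta_1(t_0)/\sqrt{t_0}$. Near $I$ we have $X=vG+X'$, where $X'$ is independent of $G$ and $v(t)=t_0^{-1/2}\int_0^{t_0}k_1(u,t)\,\dd u>0$. Define
\[
Z_\pm=(\pm X'-q)/v,\qquad H_\pm=\max_IZ_\pm,\qquad \tilde\sigma=\sigma/v,\qquad \Gamma(a,b)=(1-\Phi(a)-\Phi(b))^+,
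\]
and let $\theta_\pm$ be the first maximizer of $Z_\pm$ on $I$. The event $\sup_I|X|\le q$ equals $\{H_-\le G\le-H_+\}$, so $\E\Gamma(H_+,H_-)=1-\alpha$. The formula for $\cX$ gives
\begin{equation}\label{eq:tilt}
\big|Z_\pm(t)-Z_\pm(s)\mp\tilde\sigma(s)\{\beta_1(t)-\beta_1(s)\}\big|\le\mathcal L|t-s|,\qquad \mathcal L=C\big(1+\sup|\beta_1|+\sup|\beta_2|\big)\prec1.
\end{equation}
For real $\lambda$, write $I_\lambda=[t_1-\lambda,t_2+\lambda]$.

\begin{lemma}\label{lem:gauss}
\textnormal{(a)} There is $c_0\in(0,1)$ such that $P(\theta_\pm\in E)\le C|E|^{c_0}$ for all Borel sets $E$. Moreover, for $\eps\in(0,1)$, outside an event of probability at most $C\eps^{c_0}$,
\begin{equation}\label{eq:peak}
|H_++H_-|>\eps\qquad\text{and}\qquad Z_\pm(t)\le H_\pm-\eps|t-\theta_\pm|^{2/3}\quad\text{for all }t\in I.
\end{equation}
\textnormal{(b)} For $n^{-1}\le\lambda\le n^{-1/2}$ and all $\eps>0$, we have $\E[\max_{I_\lambda}Z_\pm-\max_{I_{-\lambda}}Z_\pm]=O(n^\eps\lambda)$.
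\end{lemma}

\begin{proof}
(a) Consider first Brownian motion on $[0,1]$. Its maximizer has the arcsine law. Given the maximizer, the two descents from the maximum are rescaled Brownian meanders (Denisov, 1984). The meander has the square integrable density $\sqrt{\pi/2}/R(1)$ with respect to the three-dimensional Bessel process $R$ (Imhof, 1984). Also,
\[
P\big(\inf_{t\ge s}R(t)\le x\big)\le x\,\E[1/R(s)]\le x/\sqrt s.
\]
Sum this bound over $s=2^{-i}$ with $x=\eps(2s)^{2/3}$ and apply the Cauchy-Schwarz inequality. For Brownian motion, the second property in \eqref{eq:peak} thus fails with probability $O(\sqrt\eps)$. The arcsine law gives the bound $C|E|^{1/2}$.

On $I$ we have $\dd Z_\pm=\pm\tilde\sigma\,\dd\beta_1+b_\pm\dd t$, with adapted $|b_\pm|\le\mathcal L$. Without drift, this is Brownian motion in a bi-Lipschitz clock. Suppose an event concerning the increments has probability $p$ without drift. Stop when $|b_\pm|$ exceeds $x$, and apply Girsanov's theorem and the Cauchy-Schwarz inequality. Its probability with drift is at most $e^{Cx^2}\sqrt p+Ce^{-cx^2}$. Taking $x^2$ to be a small multiple of $\log(1/p)$ transfers both bounds to $Z_\pm$.

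Finally, $|H_++H_-|\le\eps$ implies $|\Xi-1|\le C\eps$, where
\[
\Xi=\max_{s,t\in I}\frac{|X'(s)/v(s)-X'(t)/v(t)|}{q/v(s)+q/v(t)}.
\]
This is a continuous seminorm of a centred Gaussian process. Its distribution function is positive and log-concave on $(0,\infty)$ (Borell, 1974), and hence Lipschitz near $1$.

(b) Put $x=n^\eps\sqrt\lambda$. By the modulus of continuity, the difference is at most $x$. It vanishes unless $\max_{I_{-\lambda}}Z_\pm\le Z_\pm(s)+x$ at an endpoint $s$ of $I_{-\lambda}$. By \eqref{eq:tilt}, this forces a Brownian motion with drift $-n^\eps$ to stay below $Cx$ for a fixed positive time. The reflection formula bounds the probability of this by $Cn^\eps x$. The expectation is therefore $O(n^{3\eps}\lambda)$, and $\eps$ is arbitrary.
\end{proof}

\paragraph{The block construction.}
Put $K=n^{c_0/1000}$, $m=\lfloor n/K\rfloor$, $h=m/n$ and $\lambda=n^{-1/2}K^{-1/3}$. For type 1, divide the time axis into half-open cells of length $h_i=h$, except for two \emph{special} cells which end at $t_1$ and $t_2$ and have lengths $h_i\in[h,2h)$. For type 2, use cells of length $h_i=h$ in the clock $\Lambda_2$. The non-special cells are called \emph{ordinary}.

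Cell $i$ receives a block of $m_i$ steps, with $m_i=m$ for ordinary cells. In a special cell, any integer with $|m_i-nh_i|\le K\sqrt n$ is admissible. It may depend on the earlier blocks of type 1 and on variables independent of all the randomness of type 1. Rescale the increments of $\beta_j$ in the cell to a Brownian motion on $[0,m_i]$, and draw the block from the conditional law in Lemma~\ref{lem:block}, using fresh randomness. The steps $D_{j,l}$ receive \emph{nominal times} $u_{j,l}$, equally spaced in the clock $\Lambda_j$, with the last at the right endpoint of the cell. Let $\xi_j$ be the step function that jumps by $(h_i/m_i)^{1/2}D_{j,l}$ at $u_{j,l}$.

Blocks whose cells meet $[0,t_0]$ are called \emph{initial}. They have a common step law that is not Poisson. The other blocks also have a common step law, to which $\rho$ refers. If that law is Poisson, all $m_i$ must be non-random.

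Let $\omega$ consist of $\beta_1,\beta_2$ and possibly further independent centred Gaussian processes. A variable is \emph{linear} if it lies in the closed linear span of $\omega$ in $L^2$. Each linear variable is a multiple of $G$ plus a linear variable independent of $G$. If $A(t)$ is a polynomial in linear variables, we may therefore substitute a value for $G$ and define
\[
\pi_\pm=\varphi(H_\pm)\one(H_++H_-<0),\qquad \mu_\pm(A)=\E\Big[\frac{\pi_\pm}{v(\theta_\pm)}\,A(\theta_\pm)\big|_{G=\mp H_\pm}\Big].
\]
The map $\omega\mapsto-\omega$ preserves the law and interchanges the signs. Hence
\begin{equation}\label{eq:parity}
\mu_-(A)=\mu_+(A)\ \text{ for even }A,\qquad \mu_-(A)=-\mu_+(A)\ \text{ for odd }A.
\end{equation}
By Lemma~\ref{lem:gauss}, the maximizers are unique and $H_++H_-\ne0$ almost surely. Differentiating $\E\Gamma(\max_I(Z_+-\eps\tilde\sigma),\max_I(Z_--\eps\tilde\sigma))$ by dominated convergence shows that $C_0=2\mu_+(\sigma)$. Both $C_0$ and $C_1:=2\mu_+(1)$ are positive, since $P(H_++H_-<0)\ge1-\alpha$.

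\begin{lemma}\label{lem:exp}
Let $A_\pm$ be continuous processes on $I_\lambda$ whose values are polynomials of degree at most two in linear variables. Suppose that $\|A_\pm(t)\|_2\le K^2$ and $\|A_\pm(t)-A_\pm(s)\|_2\le K^2|t-s|^{1/3}$. For $J\in\{I_\lambda,I_{-\lambda}\}$,
\begin{multline*}
P\big(\cX\xi+n^{-1/2}A_+\le q\ \text{ and }\ {-\cX\xi}+n^{-1/2}A_-\le q\ \text{ on }J\big)\\
=1-\alpha+n^{-1/2}\{b_n+\rho C_0-\mu_+(A_+)-\mu_-(A_-)+O(n^{-c})\},
\end{multline*}
uniformly in $A_\pm$ and the admissible block lengths. The number $b_n$ is $O(n^\eps)$ for all $\eps>0$. It does not depend on $A_\pm$, $J$, the step laws or the lengths of the special blocks.
\end{lemma}

\begin{proof}
\emph{Step 1: the coupling error.} Write $\sqrt n(\xi_j-\beta_j)=d_j+r_j$, where $d_j$ is constant on each cell and $r_j$ vanishes at its left endpoint. Lemma~\ref{lem:block}(a) gives $r_j\prec1$. The integrals of $r_j$ over the $O(K)$ ordinary cells are independent, centred and $O(n^\eps/K)$ in every $L^p$. Hence $\int_0^\cdot r_j\,\dd u\prec K^{-1/2}$.

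The jumps of $d_j$ have the form $\kappa(G_{j,i}^2-1)/6-\eta_{j,i}+O_\prec(n^{-2/5})$. Here $G_{j,i}$ is the standardized increment of $\beta_j$ over cell $i$, and $\kappa$ belongs to that block. Integration by parts yields
\begin{equation}\label{eq:dec}
\sqrt n(\cX\xi-X)=\sigma r_1+A_0+L+O_\prec(K^{-1/2}).
\end{equation}
The process $A_0$ is an even quadratic polynomial in the $G_{j,i}$, and $L$ is a linear form in the $\eta_{j,i}$ with deterministic coefficients. Their suprema and their Lipschitz constants on each cell of type 1 are $O_\prec(K)$.

\emph{Step 2: integrating out $G$.} By \eqref{eq:dec}, the two constraints read
\[
\pm G+\sup_J\Big\{Z_\pm+\frac{\pm\sigma r_1+A_\pm\pm A_0\pm L+O_\prec(K^{-1/2})}{\sqrt n\,v}\Big\}\le0.
\]
Regard $A_\pm$ as polynomials in $G$. By orthogonality of the Hermite polynomials, their coefficients obey the assumed $L^2$ bounds up to a constant. All $L^p$ norms of Gaussian polynomials of degree two are comparable. Kolmogorov's criterion thus bounds the suprema and the H\"older-$1/4$ norms of the coefficients by $O_\prec(K^2)$. The same holds for $A_0$ on each cell.

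Let $\widetilde A_\pm$ be $A_\pm\pm A_0$ with $G$ replaced by $\mp H_\pm$. The supremum above is $H_\pm+O_\prec(n^{-1/4})$ both before and after this replacement. If $|\pm G+H_\pm|>n^{-1/5}$, the replacement therefore does not affect the constraint. Otherwise it changes the numerator by $O_\prec(K^2n^{-1/5})$, which is absorbed in the error.

Fix a small $\eps>0$. For $\iota\in\{-1,1\}$, put $r_\pm=\pm r_1$ on the ordinary cells in $I$ and $r_\pm=\iota n^\eps$ elsewhere. Define
\[
H_{n,\pm}=\sup_J\Big\{Z_\pm+\frac{\sigma r_\pm+\widetilde A_\pm\pm L}{\sqrt n\,v}\Big\}+\iota n^{-1/2}K^{-1/3}.
\]
This pair is independent of $G$, because the initial blocks have $\eta=0$. Up to $O(1/n)$, the probability in the lemma lies between the two values of $\E\Gamma(H_{n,+},H_{n,-})$.

\emph{Step 3: linearization.} Put $H'_\pm=\max_JZ_\pm$. Since $\Gamma$ is Lipschitz, Lemma~\ref{lem:gauss}(b) gives $\E\Gamma(H'_+,H'_-)=1-\alpha+O(n^{-1/2}K^{-1/4})$. Moreover, $H_{n,\pm}-H'_\pm\prec K^2n^{-1/2}$.

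Let $\Omega(x)$ be the event that \eqref{eq:peak} holds with $\eps=x$ and that both $\theta_\pm$ are more than $xh$ away from all endpoints of cells of type 1. Its complement has probability $O(x^{c_0})$. By the choice of $K$, the complement of $\Omega_1=\Omega(n^{-1/100})$ contributes $O(n^{-1/2-c})$ to the expected difference of the two values of $\Gamma$.

On $\Omega_1$ we have $H'_\pm=H_\pm$, and the supremum defining $H_{n,\pm}$ may be restricted to $|t-\theta_\pm|\le n^{-2/3}$. Indeed, outside this set $Z_\pm$ has dropped by at least $n^{-1/100-4/9}$. The set lies in one cell, and $(\widetilde A_\pm\pm L)/v$ varies on it by $O_\prec(K^2n^{-1/6})$. Also, the perturbation does not reach the line $a+b=0$, off which $\Gamma$ has bounded second derivatives. Taylor's formula gives
\begin{multline}\label{eq:lin}
\sqrt n\{\E\Gamma(H_{n,+},H_{n,-})-(1-\alpha)\}\\
=-\sum_\pm\big\{\mu_\pm(A_\pm\pm A_0)\pm\E[\pi_\pm(L/v)(\theta_\pm)]+\E[\pi_\pm R_\pm]\big\}+O(n^{-c}),
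\end{multline}
where $R_\pm=\sqrt n\{\sup_I(Z_\pm+n^{-1/2}\tilde\sigma r_\pm)-H_\pm\}$.

The terms with $A_0$ cancel by \eqref{eq:parity}. The terms with $L$ arise only for Poisson steps. To bound them, define $\pi_\pm^\circ$ and $\theta_\pm^\circ$ like $\pi_\pm$ and $\theta_\pm$, but use $\xi$ instead of $\beta$ and maximize over nominal times. Since $\xi-\beta\prec Kn^{-1/2}$, both $\pi_\pm^\circ-\pi_\pm$ and $\theta_\pm^\circ-\theta_\pm$ are $O(n^{-1/4})$ on $\Omega_1$. Substituting them therefore costs $O(n^{-c})$. The resulting expectations vanish, because the $\eta_{j,i}$ are centred and independent of $\xi$.

\emph{Step 4: the cell containing the maximum.} Let $\Omega_2$ be the part of $\Omega(K^{-1/10})$ on which $\theta_\pm$ lie in ordinary cells $i_\pm$. Its complement has probability $O(K^{-c})$, while $R_\pm\prec n^\eps$. For small $\eps$ we may thus restrict attention to $\Omega_2$. There \eqref{eq:tilt} and \eqref{eq:peak} imply, for $t$ in cell $i_\pm$,
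\[
\pm\tilde\sigma(\theta_\pm)\{\beta_1(t)-\beta_1(\theta_\pm)\}\le-\tfrac12K^{-1/10}|t-\theta_\pm|^{2/3}.
\]
So $\theta_\pm$ also maximizes $\pm\beta_1$ in this cell. Both the supremum in $R_\pm$ and the maximum of $\pm\xi_1$ in the cell may be restricted to $|t-\theta_\pm|\le n^{-2/3}$. Another application of \eqref{eq:tilt} gives
\[
R_\pm=\tilde\sigma(\theta_\pm)\big(e^\pm_{i_\pm}-\bar e^\pm_{i_\pm}\big)+O_\prec(n^{-1/6}).
\]
Here $e_i^\pm$ is the variable of Lemma~\ref{lem:block}(b) for block $i$, and $\bar e_i^\pm=\sup_{[0,m]}(\pm B)-\max_k(\pm B(k))$ for its Brownian motion $B$. Set
\[
b_n=\sum_\pm\E\big[\one_{\Omega_2}\pi_\pm\tilde\sigma(\theta_\pm)\bar e^\pm_{i_\pm}\big].
\]
This number involves only $\beta$ and has the stated properties.

It remains to evaluate the terms with $e^\pm$. Let $\check Z_\pm$ and $\check H_\pm$ be obtained by interpolating $\beta_1$ linearly on each cell in $I$. Then $\check H_\pm-H_\pm\prec K^{-1/2}$. At the left endpoints $s_i$ of the cells, $\check Z_\pm(s_i)-Z_\pm(s_i)\prec K^{-1}$, since this is a sum of $O(K)$ independent centred Gaussian variables of variance $O(K^{-3})$. For each ordinary cell $i$ in $I$, put
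\[
\check H_i^\pm=\check Z_\pm(s_i)+\tilde\sigma(s_i)\sqrt h\,\Upsilon_{i,1}^\pm,\qquad
p_i^\pm=\tilde\sigma(s_i)\varphi(\check H_\pm)\min\{1,K(\check H_++\check H_-)^-\}\frac{\exp(K\check H_i^\pm)}{\sum_k\exp(K\check H_k^\pm)},
\]
where $\Upsilon^\pm_{i,1}$ is the first coordinate of $\Upsilon_i^\pm$ and $x^-=\max(-x,0)$. By \eqref{eq:tilt}, $\check H_i^\pm$ differs from the maximum of $Z_\pm$ on cell $i$ by $O_\prec(K^{-1})$. On $\Omega_2$, the maximum on cell $i_\pm$ exceeds all other cell maxima by at least $cK^{-5/6}$. Consequently,
\[
\sum_i\big|p_i^\pm-\pi_\pm\tilde\sigma(\theta_\pm)\one(i=i_\pm)\big|\prec K^{-1/2}\quad\text{on }\Omega_2,
\]
and $\sum_ip_i^\pm\le C$ everywhere.

The weight $p_i^\pm$ depends on block $i$ only through $\Upsilon_i^\pm$, with Lipschitz constant $O(K)$. Its conditional expectation given that block is therefore $\psi_i(\Upsilon_i^\pm)$ for a bounded $O(K)$-Lipschitz function $\psi_i$. By symmetry, $\psi_i$ is the same for both signs. Lemma~\ref{lem:block}(b) now gives
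\[
\sum_\pm\sum_i\E[e_i^\pm p_i^\pm]=-2\rho\sum_i\E p_i^++O(K^2m^{-1/13})=-\rho C_0+O(n^{-c}).
\]
Hence $\sum_\pm\E[\pi_\pm R_\pm]=-\rho C_0-b_n+O(n^{-c})$. Inserting this into \eqref{eq:lin} completes the proof.
\end{proof}

The next lemma writes the data as a walk whose steps are the centred waiting times between events. The special blocks align this walk with the endpoints of $I$.

\begin{lemma}\label{lem:stoch}
The data can be generated from a block construction $(\omega,\xi)$ with step law $1-\mathrm{Exp}(1)$ such that
\begin{equation}\label{eq:ends}
u_{1,N_1(t)}=t+O_\prec(n^{-1/2}K^{-1/2}),\qquad t\in\{t_1,t_2\}.
\end{equation}
Let the multipliers come from a second block construction $(\beta^*,\xi^*)$ with the same block lengths and fresh randomness. For $u=u_{1,l}\in I_{2\lambda}$,
\begin{equation}\label{eq:stoch}
\begin{aligned}
X_n(T_{1,l})&=\cX\xi(u)+n^{-1/2}\{Q(u)+O_\prec(K^{-1/2})\},\\
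X_n^*(T_{1,l})&=\cX\xi^*(u)+n^{-1/2}\{Q^*(u)+O_\prec(K^{-1/2})\}.
\end{aligned}
\end{equation}
Here $Q$ is a sum of at most four terms of the form
\begin{equation}\label{eq:Q}
\dot b(u)\int_0^ua\,\dd\beta_j+b(u)\int_0^u\dot a\,\dd\beta_j,
\end{equation}
and $Q^*$ has the same form with $\beta_j^*$ in place of $\beta_j$. The functions $a,b$ are deterministic and $C^2$. The values of $\dot a,\dot b$ are linear in $\omega$ with $L^2$ norm $O(K)$. The process $\dot a$ is constant on cells, and $\|\dot b(t)-\dot b(s)\|_2\le CK|t-s|^{1/2}$.
\end{lemma}

\begin{proof}
\emph{Construction.} Represent the data as $N_j(t)=\Pi_j(\int_0^tY\alpha_j\,\dd u)$, $j=1,2,3$, with independent unit Poisson processes that are independent of the entry times. For $j=1,2$, take the spacings of $\Pi_j$ to be $1-D_{j,l}$. If a special cell ends at $t$ and is preceded by $l$ steps, let $m_i$ be the admissible integer closest to $n(t-T_{1,l})$. This choice does not use later steps of type 1, so the spacings remain i.i.d. Couple $\Pi_3$ and the entry count $N_0$ with Gaussian processes by KMT, and include these processes in $\omega$.

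We have
\begin{equation}\label{eq:volt}
Y(t+)=N_0(t)-\sum_{j=1}^3\Big\{\int_0^tY\alpha_j\,\dd u+M_j(t)\Big\}.
\end{equation}
The inequalities of Burkholder and Gronwall give $Y/n-y\prec n^{-1/2}$ and $N_j/n-\Lambda_j\prec n^{-1/2}$. The gaps between events of type $j\in\{1,2\}$ are $O_\prec(1/n)$, and each gap contains $O_\prec(1)$ jumps of $Y$. It follows that $m_i-nh_i\prec\sqrt n$, so the admissibility restriction is inactive, and that $u_{1,l}-l/n\prec n^{-1/2}$. For a special cell as above,
\[
N_1(t)-l=\int_{T_{1,l}}^tY\alpha_1\,\dd u+M_1(t)-M_1(T_{1,l})=m_i+O_\prec(\sqrt n\,h+\sqrt{nh}),
\]
because $y\alpha_1=1$. This proves \eqref{eq:ends}.

\emph{Expansion of the coefficients.} Call a process \emph{regular} if it equals $x+n^{-1/2}\dot x+O_\prec(n^{-3/4})$, where $x$ is deterministic and $C^2$, and $\dot x$ is linear, bounded in $L^2$ and H\"older-$1/2$ in $L^2$. For $j=1,2$ we have $M_j(t)=\sum_{l\le N_j(t)}D_{j,l}+O_\prec(1)$. The coupling and the Brownian modulus of continuity thus give $n^{-1/2}M_j=\beta_j+O_\prec(n^{-1/4})$. The analogous approximation holds for $M_3$. Solving the linear equation \eqref{eq:volt} shows that $Y/n$ and $N_j/n$ are regular.

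Regularity is preserved by smooth functions. It is also preserved when an adapted regular process $\wh x$ is integrated against $N_j/n$. To see this, write $\dd N_j=Y\alpha_j\,\dd u+\dd M_j$. Burkholder's inequality, after stopping, gives $n^{-1}\int(\wh x(u-)-x(u))\,\dd M_j\prec1/n$, and $\int x\,\dd M_j$ is handled by integration by parts. Since $\wh S=\exp(-\int Y^{-1}\dd(N_1+N_2))+O_\prec(1/n)$, the processes $\wh S,\wh F_j,\wh\zeta$ are regular. So are $\wh g$ and $\wh w$ near $I$.

Inverting $N_j/n$ yields
\[
T_{j,l}=u_{j,l}+n^{-1/2}\tau_j(u_{j,l})+O_\prec(n^{-3/4}),
\]
where $\tau_j$ is linear and bounded in $L^2$. For $j=1$, it includes the shift $\sqrt n(l/n-u_{1,l})$. This shift is constant on ordinary cells. Across a special cell with left endpoint $s_i$, it changes linearly by
\[
(m_i-nh_i)/\sqrt n=-\tau_1(s_i)+O_\prec(n^{-1/4}).
\]
Thus $\tau_j$ is H\"older-$1/2$ in $L^2$, with constant $O(1)$ on ordinary cells and $O(K)$ overall.

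\emph{Reduction to sums.} The midpoint rule gives $X_n=\wh g\,\phi'((\wh F_1+F_1)/2)W_n+O_\prec(1/n)$. The factor of $W_n$ is regular with limit $w$. Each $f_j(u,t)$ is a sum of two products of a function of $u$ and a function of $t$. By \eqref{eq:duh}, $X_n(t)$ is therefore, up to $O_\prec(1/n)$, a sum of four terms $\wh b(t)n^{-1/2}\int_0^t\wh a(u-)\,\dd M_j(u)$. The processes $\wh a,\wh b$ are regular and adapted, and their limits $a(u)b(t)$ add up to $k_j(u,t)$ for each $j$.

Freeze $\wh a$ at the preceding event of type $j$. This changes the predictable integrand by $O_\prec(1/n)$, and hence $X_n$ by $O_\prec(1/n)$. Now $M_j(T_{j,l})-M_j(T_{j,l-1})=D_{j,l}$. At an event time $t$ of type 1, there is no incomplete gap of type 1. The incomplete gap of type 2 is negligible because $f_2(t,t)=0$. So, up to $O_\prec(1/n)$, $X_n(t)$ is a sum of terms
\begin{equation}\label{eq:sum}
\wh b(t)\,n^{-1/2}\sum_{l\le N_j(t)}\wh a(T_{j,l-1})D_{j,l}.
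\end{equation}
By definition, $X_n^*$ has the same form, with $T_{j,l}$ in place of $T_{j,l-1}$ and with coefficients fixed by the data.

\emph{Expansion of the sums.} In both cases, write the $l$th summand of \eqref{eq:sum}, including $n^{-1/2}$, as $\{a(u_{j,l})+n^{-1/2}\chi_l\}\Delta\xi_j(u_{j,l})$. For the data,
\[
\chi_l=\sqrt n\big\{(m_i/(nh_i))^{1/2}\,\wh a(T_{j,l-1})-a(u_{j,l})\big\}.
\]
The sequence $\chi_l$ is predictable for the steps of type $j$, given the other Poisson processes and the entry times. For the bootstrap it is fixed by the data. Its oscillation is $O_\prec(K^{-1/2})$ on an ordinary block and $O_\prec(1)$ on a special block. At the first step of a block, it equals a linear variable of norm $O(K)$ up to $O_\prec(K^2n^{-1/4})$. Let $\dot a$ take this linear value on the cell.

By Burkholder's inequality, freezing $\chi_l$ at the first step of each block changes the partial sums of $\chi_l\Delta\xi_j(u_{j,l})$ by $O_\prec(K^{-1/2})$. Replacing the frozen values by $\dot a$ and $\xi_j$ by $\beta_j$ then costs $O_\prec(K^3n^{-1/4})$. Further, $\wh b(T_{1,l})=b(u)+n^{-1/2}\dot b(u)+O_\prec(n^{-3/4})$, where $\dot b$ includes the term $b'\tau_1$.

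Finally, the sum of type 2 ends at a nominal time $u+O_\prec(n^{-1/2})$ instead of $u$. As $k_2(u,u)=0$, integration by parts shows that this changes the leading term by $O_\prec(n^{-3/4})$. It changes \eqref{eq:Q} by $O_\prec(Kn^{-1/4})$. This proves \eqref{eq:stoch}.
\end{proof}

Lemma~\ref{lem:exp} does not allow Poisson steps in the initial blocks. We therefore introduce \emph{hybrid} multipliers, which are normal in the initial blocks and centred Poisson afterwards.

\begin{lemma}\label{lem:lattice}
Suppose that neither $y$ nor $y/S$ is constant on $[0,t_0]$. Consider data for which $Y/n$, $N_j/n$, $\wh F_j$ and $\wh w$ are uniformly within $n^{-1/3}$ of their limits. Uniformly over such data and $|x-q|\le n^{-1/3}$, the values of $P^*(\cT_n^*\le x)$ for weird, Poisson and hybrid multipliers differ by $o(n^{-1/2})$.
\end{lemma}

\begin{proof}
It suffices to consider an arbitrary sequence of such data and points $x$. For Poisson and hybrid multipliers, $X_n^*$ converges weakly to $X$ along this sequence, by the proof of Theorem~\ref{thm:first} below. Also $P(\sup_I|X|=q)=0$.

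\emph{Weird and Poisson multipliers.} Let $l$ run through the events of both types up to $t_2$. With $Y$ the number at risk at event $l$, the ratio of the $\mathrm{Bin}(Y,1/Y)$ and $\mathrm{Poi}(1)$ probabilities at $k$ is
\[
1+r_l(k)=e\,(1-1/Y)^{Y-k}\prod_{i=0}^{k-1}(1-i/Y).
\]
This ratio lies in $[0,e]$. Taking logarithms when $k^2\le Y/4$ therefore shows that $|r_l(k)|\le C(1+k^2)/n$ for all $k$. Under the Poisson law, $r_l$ is centred. It is also uncorrelated with the multiplier, because the two laws have the same mean. By orthogonality,
\[
\Big\|\prod_l(1+r_l)-1-\sum_lr_l\Big\|_2^2=\prod_l(1+\|r_l\|_2^2)-1-\sum_l\|r_l\|_2^2=O(n^{-2}).
\]
The two probabilities thus differ by $n^{-1/2}\E^*[\one(\cT_n^*\le x)\sqrt n\sum_lr_l]+O(1/n)$, with the expectation taken under Poisson multipliers. The variable $\sqrt n\sum_lr_l$ is centred and bounded in $L^2$. By Lyapunov's theorem, every subsequential joint limit with $X_n^*$ is Gaussian, and its two components are uncorrelated. They are therefore independent, and the expectation tends to zero.

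\emph{Poisson and hybrid multipliers.} All events in the initial blocks precede $t_1$. On $I$ they contribute $\wh w(t)(V_1-\wh F_1(t)V_2)$ to $X_n^*$, where
\[
V=n^{-1/2}\sum_{\text{initial }(j,l)}\wh c_j(T_{j,l})D_{j,l},\qquad c_1=(1-F_2,1)/y,\quad c_2=(F_1,1)/y,
\]
and $\wh c_j$ is the plug-in estimator. Given the other multipliers, $\{\cT_n^*\le x\}$ is a convex set of values of $V$. If $\alpha_2\equiv0$, we use the scalar $c_1=1/y$ and argue in dimension one.

Suppose that all $\vartheta\cdot c_j$ take values in $2\pi\mathbb Z$ on $[0,t_0]$. By continuity they are constant. Their difference is $\vartheta_1S/y$, so $\vartheta_1=0$. Since $y$ is not constant, $\vartheta_2=0$ as well. Hence
\[
\sum_j\int_0^{t_0}\{1-\cos(\vartheta\cdot c_j)\}\,\dd\Lambda_j>0\qquad\text{for all }\vartheta\ne0.
\]
It follows that the covariance of $V$ has a nonsingular limit. Moreover, for each fixed $R$ and all large $n$, the explicit Poisson characteristic function satisfies $|\E^*e^{\mathrm i\vartheta\cdot V}|\le e^{-c|\vartheta|^2}$ on $|\vartheta|\le R\sqrt n$, with $c$ depending on $R$.

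Let $\nu_n$ be the one-term Edgeworth measure. It has density $1+n^{-1/2}P_n$ with respect to $N(0,\operatorname{cov}^*V)$, where $P_n$ is an odd cubic polynomial with convergent coefficients. Taylor expansion of the characteristic function and the preceding bound show that the Fourier transforms of the law of $V$ and of $\nu_n$ differ by $O(1/n)$ in $L^1(|\vartheta|\le R\sqrt n)$.

Choose a probability kernel with eight moments whose Fourier transform is supported in the unit ball. Convolve both measures with this kernel at scale $1/(R\sqrt n)$. The resulting densities differ by $O(1/n)$, and both measures have variation $O(1/n)$ outside the ball of radius $n^{1/8}$. Their total variation distance is thus $O(n^{-3/4})$. By the smoothing inequality, the discrepancy of the original measures over convex sets is at most a constant times the sum of this distance and the largest $|\nu_n|$-measure of a $C/(R\sqrt n)$-neighbourhood of a convex boundary. The latter is at most $C/(R\sqrt n)$; see Bhattacharya and Ranga Rao (1976, Sections 3 and 11). As $R$ is arbitrary, the discrepancy is $o(n^{-1/2})$.

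The Poisson and hybrid probabilities therefore differ by $n^{-1/2}\E^*[P_n(V)\one(\cT_n^*\le x)]+o(n^{-1/2})$, with the expectation taken under hybrid multipliers. This expectation tends to zero, because $(V,X_n^*)$ has a centred Gaussian limit, $P_n$ is odd and the limiting event is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By the subsequence principle, we may fix a sequence of data along which $Y/n$ and $\wh F_j$ converge uniformly. The processes $V_j(t)=\sqrt n\sum_{l\le N_j(t)}D_{j,l}/Y(T_{j,l})$ are independent and have independent increments. Such processes converge to a continuous Gaussian martingale if and only if the expected number of jumps above each fixed size tends to zero, the truncated drift tends to zero uniformly, and the truncated variances converge to the limiting variance function (Jacod and Shiryaev, 2003, Theorem VII.3.4). Under the first condition, the choice of truncation is immaterial. As $n/Y$ is bounded above and away from zero, \eqref{eq:iff} is thus equivalent to the convergence of $V_j$ to $\int y^{-1}\dd\beta_j$ for $j=1,2$.

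With $V=V_1+V_2$, summation by parts gives
\[
\wh W_{n,j}^D=\int\wh S\,\dd V_j-\int V_-\,\dd\wh F_j,\qquad V=\frac{\wh W_{n,1}^D+\wh W_{n,2}^D}{\wh S},\qquad V_j=\int\frac{\dd\wh W_{n,j}^D+V_-\,\dd\wh F_j}{\wh S}.
\]
The functions $\wh S$, $1/\wh S$ and $\wh F_j$ are monotone and converge uniformly to bounded continuous limits. After integration by parts, the map from $(V_1,V_2)$ to $(\wh W_{n,1}^D,\wh W_{n,2}^D)$ and its inverse therefore converge continuously at continuous paths. The limiting map sends $(\int y^{-1}\dd\beta_j)_j$ to $(U_1,U_2)$. The extended continuous mapping theorem proves both implications.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Generate the data as in Lemma~\ref{lem:stoch}, and put $\bar\gamma=(\gamma_++\gamma_-)/2$.

\emph{The bootstrap quantile.} By Lemma~\ref{lem:lattice}, we may compute the conditional distribution with normal, exponential or hybrid multipliers. The processes $\wh W_n^D$, $\wh F_1$ and $\wh\zeta$ change only at events of type 1, so $X_n^*$ varies by $O_\prec(1/n)$ between these events. Likewise, $\cX\xi^*$ varies by $O_\prec(1/n)$ between nominal times of type 1. Also $\wh\sigma-\sigma\prec n^{-1/2}$. By \eqref{eq:ends} and \eqref{eq:stoch}, the event $\{\cT_n^*\le q+z/\sqrt n\}$ therefore lies between the two events of Lemma~\ref{lem:exp} for $\xi^*$ with
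\[
J=I_{\iota\lambda},\qquad A_\pm=\pm Q^*+\gamma_\pm\sigma-z+\iota K^{-1/3},\qquad \iota\in\{-1,1\}.
\]

Condition on the whole construction of the data. Outside a set of probability $O(1/n)$, Markov's inequality shows that these inclusions fail with conditional probability at most $1/n$. Outside such a set, the processes $A_\pm$ also meet the hypotheses of Lemma~\ref{lem:exp} for all $|z|\le K^{7/4}$, because $\dot a$ and the H\"older-$1/3$ norm of $\dot b$ are $O_\prec(K)$. The block lengths are now non-random. We obtain
\[
P^*(\cT_n^*\le q+z/\sqrt n)=1-\alpha+n^{-1/2}\{C_1(z-z_0)+o(1)\},
\]
where the remainder is uniform in $z$ and in these data, and
\[
z_0=\frac{(\bar\gamma-\rho)C_0-b_n+\dot z}{C_1},\qquad \dot z=\mu_+(Q^*)-\mu_-(Q^*).
\]
Here $\mu_\pm$ integrate over $\beta^*$ only. By \eqref{eq:Q}, $\dot z$ is linear in $\omega$ and $\|\dot z\|_2=O(K^{3/2})$. In particular $z_0\prec K^{3/2}$. So there is a deterministic sequence $\eps_n\to0$ such that
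\begin{equation}\label{eq:quant}
P\big(|\sqrt n(q_n^*-q)-z_0|>\eps_n\big)=O(1/n).
\end{equation}

\emph{The coverage probability.} Between events of type 1, $\phi(\wh F_1)-\phi(F_1)$ decreases and $\wh g$ varies by $O_\prec(1/n)$. Up to $O_\prec(1/n)$, the process $X_n$ is thus largest just after an event and smallest just before the next one. Moreover,
\[
-X_n(T_{1,l}-)=-X_n(T_{1,l})+n^{-1/2}\sigma(u_{1,l})+O_\prec(1/n).
\]
By \eqref{eq:ends}, \eqref{eq:stoch} and \eqref{eq:quant}, the event $\{\cT_n\le q_n^*\}$ lies, up to probability $O(1/n)$, between two events of Lemma~\ref{lem:exp} for $\xi$. These have $J=I_{\pm\lambda}$ and
\[
A_+=Q-z_0+o(1),\qquad A_-=-Q+\sigma-z_0+o(1),
\]
with deterministic $o(1)$ terms. Summing \eqref{eq:Q} over the cells gives $\|Q(t)\|_2=O(K^{3/2})$ and $\|Q(t)-Q(s)\|_2\le CK^{3/2}|t-s|^{1/2}$. The lemma therefore applies, with the constant $\rho_E$ of the exponential steps.

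Since $Q$ is even and $\dot z$ is odd, both drop out by \eqref{eq:parity}. Thus
\[
\mu_+(A_+)+\mu_-(A_-)=C_0/2-(\bar\gamma-\rho)C_0+b_n+o(1).
\]
The two occurrences of $b_n$ cancel, leaving
\[
P(\cT_n\le q_n^*)=1-\alpha+n^{-1/2}C_0\big(\bar\gamma-\rho+\rho_E-\tfrac12\big)+o(n^{-1/2}).
\]
Hence $\gamma_0=1/2+\rho-\rho_E$. For exponential, Poisson and weird multipliers we have $\rho=\rho_E$, so $\gamma_0=1/2$. For normal multipliers $\rho=0$, and \eqref{eq:knuth} gives the stated value.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Akritas, M. G. (1986). Bootstrapping the Kaplan-Meier estimator. \emph{J. Amer. Statist. Assoc.} 81.
\item Andersen, P. K., Borgan, \O., Gill, R. D. and Keiding, N. (1993). \emph{Statistical Models Based on Counting Processes}. Springer.
\item Asmussen, S., Glynn, P. and Pitman, J. (1995). Discretization error in simulation of one-dimensional reflecting Brownian motion. \emph{Ann. Appl. Probab.} 5.
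\item Beyersmann, J., Di Termini, S. and Pauly, M. (2013). Weak convergence of the wild bootstrap for the Aalen-Johansen estimator of the cumulative incidence function of a competing risk. \emph{Scand. J. Stat.} 40.
\item Bhattacharya, R. N. and Ranga Rao, R. (1976). \emph{Normal Approximation and Asymptotic Expansions}. Wiley.
\item Bluhmki, T., Dobler, D., Beyersmann, J. and Pauly, M. (2019). The wild bootstrap for multivariate Nelson-Aalen estimators. \emph{Lifetime Data Anal.} 25.
\item Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} 12.
\item Broadie, M., Glasserman, P. and Kou, S. (1997). A continuity correction for discrete barrier options. \emph{Math. Finance} 7.
\item Chen, K. and Lo, S.-H. (1996). On bootstrap accuracy with censored data. \emph{Ann. Statist.} 24.
\item Denisov, I. V. (1984). A random walk and a Wiener process near a maximum. \emph{Theory Probab. Appl.} 28.
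\item Dietrich, M. T., Dobler, D. and de Gunst, M. C. M. (2023). Wild bootstrap for counting process-based statistics. arXiv:2310.17308.
\item Dobler, D., Beyersmann, J. and Pauly, M. (2015). Non-strange weird resampling for complex survival data. arXiv:1507.02838.
\item Efron, B. (1981). Censored data and the bootstrap. \emph{J. Amer. Statist. Assoc.} 76.
\item Gobet, E. and Menozzi, S. (2010). Stopped diffusion processes: boundary corrections and overshoot. \emph{Stochastic Process. Appl.} 120.
\item Hall, P. (1992). \emph{The Bootstrap and Edgeworth Expansion}. Springer.
\item Imhof, J.-P. (1984). Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications. \emph{J. Appl. Probab.} 21.
\item Jacod, J. and Shiryaev, A. N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\item Keener, R. (2013). Improving Brownian approximations for boundary crossing problems. \emph{Bernoulli} 19.
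\item Knuth, D. E. (2000). Problem 10832. \emph{Amer. Math. Monthly} 107, 863. Solution by C. C. Rousseau, 108 (2001), 877--878.
\item Koike, Y. (2024). High-dimensional bootstrap and asymptotic expansion. arXiv:2404.05006.
\item Koml\'os, J., Major, P. and Tusn\'ady, G. (1975, 1976). An approximation of partial sums of independent RV's, and the sample DF, I and II. \emph{Z. Wahrsch. Verw. Gebiete} 32 and 34.
\item Lin, D. Y. (1997). Non-parametric inference for cumulative incidence functions in competing risks studies. \emph{Stat. Med.} 16.
\item Lin, M., Rempala, G., Kenah, E. and Lin, Q. (2026). Simultaneous confidence bands for cumulative hazard via exchangeable bootstrap and box calibration. arXiv:2606.30982.
\item Siegmund, D. (1979). Corrected diffusion approximations in certain random walk problems. \emph{Adv. Appl. Probab.} 11.
\item Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.} 82.
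\item Strawderman, R. L. and Wells, M. T. (1997). Accurate bootstrap confidence limits for the cumulative hazard and survivor functions under random censoring. \emph{J. Amer. Statist. Assoc.} 92.
\end{list}

\end{document}
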